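# Szegő's lower bound on compact subsets of ℂ by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpan proved that a Szegő condition relative to the equilibrium measure of a compact set $K\subset\mathbb C$ gives a sharp lower bound for the norms of monic orthogonal polynomials. The shortest known proof quotes Frostman's inequality for the equilibrium potential. That inequality is equivalent to the theorem, so the citation carries all of the difficulty. We give a short proof directly from the definition of the equilibrium measure. It uses one first variation, Lagrange's interpolation formula and Jensen's inequality. It uses no harmonic or subharmonic functions, no continuity principle and no maximum principle.

## 1. The theorem and its previous proofs

Let $K\subset\mathbb C$ be compact. The energy of a Borel probability measure $\sigma$ on $K$ is
$$
I(\sigma)=\iint\log|z-t|\,d\sigma(z)\,d\sigma(t)\in[-\infty,\infty).
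$$
The set $K$ is *non-polar* if some such $\sigma$ has finite energy. Its *equilibrium measure* $\nu=\mu_K$ is then the probability measure on $K$ that maximizes $I$, and its *capacity* is $C=\operatorname{Cap}(K)=e^{I(\nu)}$.

The kernel $\log|z-t|$ is bounded above on $K\times K$, and $I(\nu)$ is finite. Hence the kernel is $\nu\otimes\nu$-integrable and $\nu$ has no atoms.

**Theorem.** *Let $K\subset\mathbb C$ be compact and non-polar. Let $\mu$ be a finite positive Borel measure with compact support in $\mathbb C$ and Lebesgue decomposition $d\mu=h\,d\nu+d\mu_s$. Suppose that*
$$
M:=\int\log h\,d\nu>-\infty .
$$
*Then for every $0<p<\infty$ and every monic polynomial $P$ of degree $n$,*
$$
\int|P|^p\,d\mu\ \ge\ e^{M}C^{np}. \tag{1}
$$

The main theorem of Alpan [1] is the case $p=2$. (It is Theorem 1.3 in the 2018 preprint and Theorem 1.2 in the journal version.) There $\mu$ is a probability measure with $\operatorname{Cap}(\operatorname{supp}\mu)=\operatorname{Cap}(\operatorname{supp}\nu)$. This capacity equals $C$, because $\nu$ also maximizes the energy among probability measures on $\operatorname{supp}\nu\subset K$. Applying (1) to the monic orthogonal polynomials $P_n(\cdot;\mu)$ therefore gives exactly his conclusion:
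$$
W_n(\mu)^2:=\frac{\|P_n(\cdot;\mu)\|_{L^2(\mu)}^2}{\operatorname{Cap}(\operatorname{supp}\mu)^{2n}}\ \ge\ e^M\qquad\text{for all }n.
$$
In particular $W_n(\mu_K)\ge1$, with equality when $K$ is the unit circle. No regularity of $K$ is assumed, and $\mu_s$ is arbitrary. The separate result of [1] on Parreau–Widom sets is not treated here.

### Previous proofs

For $p=2$ the bound goes back to Szegő on the unit circle and to Widom [9] on systems of smooth Jordan curves. Alpan [1] proved it for all non-polar compact sets, and Alpan and Zinchenko [2, Theorem 2.1] extended it to $0<p<\infty$.

The proofs in [1] and [2] factor $P$, apply Jensen's inequality, and quote Frostman's inequality [5], [6, Theorem 3.3.4(a)]:
$$
\int\log|z-a|\,d\nu(z)\ \ge\ \log C\qquad\text{for every }a\in\mathbb C. \tag{F}
$$
Alpan credits the use of (F) to Totik. This is the simplest previous proof that I know. The same argument, with (F) written as nonnegativity of the Green function, underlies the lower estimate in the 2026 paper [3]. The appendix of the preprint of [1] gives a longer proof, for regular $K$ and $\mu_s=0$, by approximation from Widom's results.

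### What is new

The inequality is known, and the contribution here is a proof that does not pass through (F) or the theory behind it.

It is easy to show that equality holds in (F) for all $a$ in a set $E$ of full $\nu$-measure. The difficulty is that the zeros of $P$ need not lie in $E$. The classical proof extends the inequality to the whole plane by the maximum principle for potentials. We instead replace $P^m$ by a monic polynomial of the same degree whose zeros do lie in $E$. This costs a factor linear in $m$, which disappears on taking $m$-th roots.

The ingredients are classical. Step 1 below is the Gauss–Frostman first variation, in its almost-everywhere form. Step 2 uses the bound for Lagrange polynomials at extremal points, from the method of Fekete and Leja, together with the familiar power trick. See [7, §1] for this bound and [8, Chapter III] for weighted Fekete points. A related link between the maximum principle and Chebyshev constants, for abstract kernels, is due to Farkas and Nagy [4]. I have not seen these ingredients combined to prove (1) or (F).

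## 2. Proof of the theorem

**Step 1. The potential is constant almost everywhere.** Put
$$
u(z)=\int\log|z-t|\,d\nu(t),
$$
so that $\int u\,d\nu=\log C$. For a Borel set $A\subset K$, let $f=\mathbf 1_A-\nu(A)$. For $-1\le s\le1$, the measure $(1+sf)\,d\nu$ is a probability measure on $K$. Its energy is a polynomial in $s$ of degree at most two, and it is maximal at $s=0$. The coefficient of $s$ therefore vanishes:
$$
0=2\int fu\,d\nu=2\int_A(u-\log C)\,d\nu .
$$
Since $A$ is arbitrary, the set
$$
E=\{z\in K:\ u(z)=\log C\}
$$
has $\nu(E)=1$. It is infinite because $\nu$ has no atoms.

**Step 2. Moving the zeros into $E$.** Fix $\varepsilon>0$ and put $w=|P|+\varepsilon$. We claim that
$$
\int\log w\,d\nu\ \ge\ n\log C. \tag{2}
$$
This is trivial for $n=0$, so let $n\ge1$. Take an integer $m\ge1$ and put $N=mn$. The function
$$
\Phi(z_1,\dots,z_N)=\prod_{i<j}|z_i-z_j|\ \prod_{j}w(z_j)^{-m}
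$$
is bounded on $E^N$, since $E$ is bounded and $w\ge\varepsilon$. It is not identically zero, since $E$ is infinite. Choose $z_1,\dots,z_N\in E$ at which $\Phi$ exceeds half its supremum. These points are distinct. Set
$$
Q(z)=\prod_{j=1}^N(z-z_j),\qquad \ell_j(z)=\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}.
$$
Replacing $z_j$ by a point $z\in E$ multiplies $\Phi$ by $|\ell_j(z)|\,w(z_j)^m/w(z)^m$. This factor is at most $2$, so
$$
|P(z_j)^m\ell_j(z)|\le 2\,w(z)^m\qquad(z\in E).
$$
Both $P^m$ and $Q$ are monic of degree $N$. Thus $P^m-Q$ has degree less than $N$, and it agrees with $P^m$ at every $z_j$. Lagrange's formula gives
$$
Q=P^m-\sum_{j=1}^N P(z_j)^m\,\ell_j,
\qquad\text{so}\qquad
|Q|\le(2N+1)\,w^m\ \text{ on }E.
$$
Take logarithms and integrate. Since every $z_j$ lies in $E$ and $\nu(E)=1$,
$$
mn\log C=\sum_{j=1}^N u(z_j)=\int\log|Q|\,d\nu\ \le\ \log(2mn+1)+m\int\log w\,d\nu .
$$
Dividing by $m$ and letting $m\to\infty$ proves (2).

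**Step 3. Jensen's inequality.** The function $\log h$ is $\nu$-integrable, since $\log h\le h$ and $M>-\infty$. By Jensen's inequality and (2),
$$
\int(|P|+\varepsilon)^p\,d\mu\ \ge\ \int w^p h\,d\nu\ \ge\ \exp\Big(\int\log(w^p h)\,d\nu\Big)\ \ge\ e^M C^{np}.
$$
Letting $\varepsilon\downarrow0$ gives (1) by bounded convergence. ∎

## 3. Comparison with the previous proof

If (F) is granted, the earlier proof takes only a few lines, which are essentially Step 3. But granting (F) amounts to granting the theorem. Indeed, (F) implies (1) by factorization and Jensen's inequality, and the converse already holds in degree one.

**Proposition.** *The case $n=1$, $p=2$ of (1), for probability measures with the same support as $\nu$, implies (F).*

*Proof.* Fix $a\in\mathbb C$ and $\varepsilon>0$. Let
$$
d\mu=\frac{c}{|z-a|^2+\varepsilon}\,d\nu,
$$
where $c>0$ is chosen to make $\mu$ a probability measure. Then (1) with $P(z)=z-a$ gives
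$$
c\ \ge\ \int|z-a|^2\,d\mu\ \ge\ c\,C^2\exp\Big(-\int\log(|z-a|^2+\varepsilon)\,d\nu\Big).
$$
Hence $\int\log(|z-a|^2+\varepsilon)\,d\nu\ge2\log C$. Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

Similar weights are used in [2, Theorem 2.2] to prove sharpness.

A comparison of complete proofs must therefore include the proof of (F). In Ransford's book [6], the source cited in [1] and [2], the argument runs as follows.

1. Potentials are subharmonic, are harmonic off the support, and grow logarithmically at infinity (Theorem 3.1.2).
2. The continuity principle controls a potential as its argument approaches the support (Theorem 3.1.3).
3. These facts and the maximum principle for subharmonic functions give the minimum principle for potentials (Theorem 3.1.4).
4. A mass-moving argument, using semicontinuity and the fact that measures of finite energy vanish on polar sets, proves (F) on $\operatorname{supp}\nu$. The minimum principle then extends it to $\mathbb C$ (Theorem 3.3.4).

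In Section 2, the mass-moving argument shrinks to differentiating a quadratic, because only an almost-everywhere statement is needed. Items 1–3 and the factorization of $P$ are replaced by one interpolation identity. The set $E$ need only be bounded and infinite, so boundary behaviour, irregular points and the components of $\mathbb C\setminus K$ never enter. Beyond the definitions in the statement, the proof needs only basic integration theory and Lagrange's formula, and by the Proposition it yields Frostman's inequality as a corollary.
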